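\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\zo}{\{0,1\}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\degthr}{\deg_{\pm}}
\newcommand{\srank}{\operatorname{rk}_{\pm}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{P}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Threshold degree and sign-rank of $\AC$]{A Short Proof of Near-Optimal Lower Bounds on the Threshold Degree and Sign-Rank of $\AC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherstov and Wu proved that for every $\epsilon>0$, some $\AC$ circuit in $n$ variables has threshold degree $\Omega(n^{1-\epsilon})$ and sign-rank $\exp(\Omega(n^{1-\epsilon}))$. Their proof consists of two separate iterative constructions of dual polynomials.

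We derive both bounds from one short argument. It rests on an elementary comparison between the maximum and the mean absolute value of a low-degree polynomial under a product distribution. Our bounds are at least as strong at every depth. We obtain threshold degree $\Omega(n^{(k-1)/(k+1)})$ at depth $k$, with no logarithmic loss. We obtain sign-rank $\exp(\Omega(n^{1/2}))$ at depth~$3$, $\exp(\Omega(n^{3/5}))$ at depth~$4$, and $\exp(\Omega(n^{1-2/k}))$ at depth $k\geq5$, which improves the exponent for all $k\geq8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{threshold degree} $\degthr(f)$ of a function $f\colon\zo^n\to\zo$ is the smallest degree of a real polynomial that is positive on $f^{-1}(0)$ and negative on $f^{-1}(1)$. Its matrix counterpart is the \emph{sign-rank} $\srank(F)$ of a function $F\colon\zo^n\times\zo^n\to\zo$, the smallest rank of a real matrix that is positive on $F^{-1}(0)$ and negative on $F^{-1}(1)$. Upper bounds on these quantities yield learning algorithms~\cite{KS}, and lower bounds yield hardness results for circuits and communication protocols~\cite{PS,FKL,RS}. The survey~\cite{BTsurvey} covers both directions.

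Threshold degree never exceeds $n$, and sign-rank never exceeds $2^n$. Sherstov and Wu~\cite{SW} showed that $\AC$, the class of polynomial-size circuits of constant depth, comes close to both limits. The purpose of this paper is to give a much simpler proof of their results, in slightly stronger form. Apart from linear programming duality, the only external result that we use is a form of Forster's bound on sign-rank. We first state our theorems, and then compare the two proofs.

\subsection{Threshold degree of $\AC$}

Minsky and Papert~\cite{MP} found a circuit of depth $2$ with threshold degree $\Omega(n^{1/3})$, which is optimal at that depth up to a logarithmic factor~\cite{KS}. Deeper circuits raised the lower bound to $\Omega(\sqrt n)$ in a series of papers~\cite{Sbarrier,Sasym,BTlarge}. For depth $k$, Sherstov and Wu~\cite[Theorem~1.1]{SW} then obtained
\[
\Omega\Bigl(n^{\frac{k-1}{k+1}}(\log n)^{-\frac1{k+1}\lceil\frac{k-2}2\rceil\lfloor\frac{k-2}2\rfloor}\Bigr).
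\]
We prove this bound without the logarithmic factor.

\begin{thm}\label{thm:main-deg}
For every fixed $k\geq1$, there are explicit monotone circuits $f_n\colon\zo^n\to\zo$ of polynomial size and depth $k$ with
\[
\degthr(f_n)=\Omega\bigl(n^{\frac{k-1}{k+1}}\bigr).
\]
Unless $k=2$, their bottom fan-in is $O(\log n)$.
\end{thm}

\subsection{Sign-rank of $\AC$}

Razborov and Sherstov~\cite{RS} proved that $\AC$ has sign-rank $\exp(\Omega(n^{1/3}))$, and Bun and Thaler~\cite{BTsign,BTlarge} improved this to $\exp(\tilde\Omega(\sqrt n))$. For each $j\geq1$, Sherstov and Wu~\cite[Theorems~1.2 and~1.3]{SW} proved the lower bounds
\begin{align*}
&\exp\Bigl(\Omega\Bigl(n^{1-\frac1{j+1}}(\log n)^{-\frac{j(j-1)}{2(j+1)}}\Bigr)\Bigr)&&\text{at depth }3j,\\
&\exp\Bigl(\Omega\Bigl(n^{1-\frac2{2j+3}}(\log n)^{-\frac{j^2}{2j+3}}\Bigr)\Bigr)&&\text{at depth }3j+1.
\end{align*}
Our result is as follows.

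\begin{thm}\label{thm:main-rank}
Put $\kappa_3=1/2$, $\kappa_4=3/5$, and $\kappa_k=1-2/k$ for $k\geq5$. For every fixed $k\geq3$, there are explicit circuits $F_n\colon\zo^n\times\zo^n\to\zo$ of polynomial size, depth $k$, and bottom fan-in $O(\log n)$ with
\[
\srank(F_n)=\exp(\Omega(n^{\kappa_k})).
\]
\end{thm}

\noindent This implies both bounds of~\cite{SW}. The exponents of $n$ agree for $j=1$, and for $j\geq2$ we have $\frac2{3j}\leq\frac1{j+1}$ and $\frac2{3j+1}\leq\frac2{2j+3}$. Table~\ref{tab} compares the exponents at small depths.

\begin{table}[h]
\begin{tabular}{lcccccccc}
\textbf{Depth}&3&4&5&6&7&8&9&10\\\hline
Sherstov and Wu~\cite{SW}&1/2&3/5&3/5&2/3&5/7&5/7&3/4&7/9\\
This paper&1/2&3/5&3/5&2/3&5/7&3/4&7/9&4/5\\\hline
\end{tabular}
\medskip
\caption{The exponent of $n$ in the lower bound on $\log\srank$, ignoring the logarithmic losses in~\cite{SW}.}\label{tab}
\end{table}

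\subsection{Communication complexity and threshold weight}

Unbounded-error communication complexity equals $\log\srank(F)+O(1)$ by~\cite{PS}, so it is $\Omega(n^{\kappa_k})$ for the circuits of Theorem~\ref{thm:main-rank}. The bounds of~\cite{SW} on discrepancy, threshold weight, and threshold density come from standard reductions that need only monotone circuits with high threshold degree and logarithmic bottom fan-in. Theorem~\ref{thm:main-deg} can be substituted in those reductions without change.

\subsection{Previous approaches}

The underlying construction is due to Bun and Thaler~\cite{BT17}, who introduced it for approximate degree; see also~\cite{BKT,Sdnf}. In the version of~\cite{SW}, the input to the circuit specifies where each of $\theta$ balls lands among $n$ groups of $m$ bins. The $i$th argument of an outer function $f$ is set to $1$ if every bin of the $i$th group is occupied.

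Suppose that the bin loads could be chosen freely. Then to each $z\in\zo^n$ one could attach a distribution $\Lambda_z$ on load vectors that encode $z$, in such a way that averaging over $\Lambda_z$ divides the degree of any polynomial by $m$. The threshold degree of $f$ would thus be multiplied by $m$. The difficulty is that $\Lambda_z$ has a small probability of asking for more than $\theta$ balls. Nothing is known about the sign of the polynomial on such \emph{heavy} vectors.

Sherstov and Wu deal with this by modifying $\Lambda_z$. Using corrector functions from~\cite{RS}, they move the heavy mass to exponentially many light neighborhoods, while preserving signs and low-order moments~\cite[Section~4.1]{SW}. Sign-rank requires in addition that the dual polynomial be smooth, that is, not too small at any point. For this they develop a calculus of locally smooth functions, build a second dual polynomial for the Minsky--Papert function, and prove a second amplification theorem that carries smoothness through the induction~\cite[Sections~5.2--5.7]{SW}.

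\subsection{Our approach}

We keep the construction and replace its analysis.

\subsubsection*{Threshold degree}
We leave $\Lambda_z$ alone and look at the polynomial $P$ being averaged. Each $\Lambda_z$ is a mixture of product distributions. Under each of them, expanding $P$ in orthonormal polynomials shows in a few lines that
\[
\max|P|\leq2^n\E|P|
\]
for the degrees of interest. Heavy vectors have probability at most $e^{-n}$. They therefore carry a tiny fraction of $\E|P|$ and cannot affect the sign of $\E P$.

\subsubsection*{Sign-rank}
The distribution $\Lambda_{1^n}$ is itself a product distribution, and for it the same inequality bounds $P$ on \emph{all} load vectors. It follows that the composed function has a smooth dual polynomial as soon as a dual polynomial for $f$ has a $2^{-n}$ fraction of its mass at the single point $1^n$. Every distribution on $\zo^n$ has a point of mass at least $2^{-n}$, and negating variables moves that point to $1^n$. So smoothness need not be maintained through an induction at all. The last amplification step creates it from threshold degree alone.

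\subsubsection*{Sources}
The results of Section~\ref{sec:aux} and Theorem~\ref{thm:lift} are variants of known ones, which we credit where they appear and prove in full. The inequality above is of a classical kind, named after Nikolskii~\cite{Nik}, and the reproducing-kernel proof is the usual one. It is related to anticoncentration via hypercontractivity (e.g.,~\cite{AH}), and the weight transfer lemmas of~\cite[Section~5.4]{SW} can be read as dual forms of such an inequality. Proving smoothness by bounding polynomials that almost have the right sign goes back to~\cite{Ssym,RS}; see also~\cite{BJ}. Our contribution is the argument of Sections~\ref{sec:deg} and~\ref{sec:rank}, in which one inequality replaces both mass-transfer schemes and the induction on smoothness.

\section{Preliminaries}

\subsection{General}

Logarithms are to base $2$, and $\mathbb N=\{0,1,2,\dots\}$. For $v\in\mathbb N^M$ we put $|v|=\sum v_i$. The indicator of a condition $C$ is $\I[C]$, and $\delta_0$ is the point mass at $0$. We write $(t)_r=t(t-1)\cdots(t-r+1)$. The polynomials of degree at most $d$ on $\zo^N$ are spanned by the characters $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ with $|S|\leq d$. The spectral norm of a matrix $A$ is $\|A\|$.

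\subsection{Boolean circuits}

Circuits consist of AND and OR gates of unbounded fan-in, with literals as inputs. ``Depth $k$'' means that every path contains at most $k$ gates. The \emph{bottom fan-in} is the largest fan-in of a gate that reads an input. A circuit is \emph{normal} if it has no negated inputs and its inputs are read only by AND gates. A family of circuits is \emph{explicit} if it can be constructed in deterministic polynomial time.

\subsection{Sign-representation}

A \emph{$D$-witness} for $f\colon\zo^n\to\zo$ is a probability distribution $\mu$ on $\zo^n$ such that
\[
\sum_z\mu(z)(-1)^{f(z)}q(z)=0\qquad\text{whenever }\deg q<D.
\]
The following is an instance of linear programming duality; see~\cite{ABFR}.

\begin{fact}\label{fact:dual}
For an integer $D\geq1$, one has $\degthr(f)\geq D$ if and only if $f$ has a $D$-witness.
\end{fact}

\subsection{Sign-rank}

Call $F\colon\zo^N\to\zo$ \emph{$(d,B)$-stable} if every polynomial $p$ of degree at most $d$ obeys
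\[
(-1)^Fp\geq-1\text{ on }\zo^N\quad\Longrightarrow\quad\E_{x\in\zo^N}\bigl[(-1)^{F(x)}p(x)\bigr]\leq B.
\]
This is the primal form of the smooth threshold degree of~\cite{SW}. Define a two-party gadget $g\colon\zo^{31}\times\zo^{31}\to\zo$ by
\[
g(a,b)=a_0\oplus b_0\oplus a_1b_1\oplus\cdots\oplus a_{30}b_{30},
\]
and let $F\circ g$ denote $F(g(a^1,b^1),\dots,g(a^N,b^N))$, viewed as a function of $(a^1,\dots,a^N)$ and $(b^1,\dots,b^N)$.

\begin{thm}[cf.~\cite{Spm,Ssym,RS}]\label{thm:lift}
If $F$ is $(d,B)$-stable, then $\srank(F\circ g)\geq2^{15d}/(B+1)$.
\end{thm}

\noindent Appendix~\ref{app:lift} derives this from Forster's bound.

\section{Auxiliary results}\label{sec:aux}

\subsection{Basic dual objects}

We start with a dual polynomial for OR in the style of \v Spalek~\cite{Spalek}, written as a pair of distributions as in~\cite[Section~4.2]{SW}.

\begin{lem}\label{lem:or}
Let $m\geq1$ and $R\geq32m^2$ be integers. There are distributions $\alpha,\beta$ on $\{1,\dots,R\}$ such that $\alpha$ and $\frac12(\delta_0+\beta)$ have the same first $m$ moments, and each $\lambda\in\{\alpha,\beta\}$ satisfies
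\begin{align}
&\lambda(t)\geq2^{-t-2},\qquad t=1,\dots,R,\label{eq:lower}\\
&\E_{t\sim\lambda}e^{t/(64m)}\leq e^{1/(4m)}.\label{eq:mgf}
\end{align}
\end{lem}

\noindent The proof is a Lagrange interpolation, given in Appendix~\ref{app:or}. We pass from OR to the Minsky--Papert function by the parity trick of~\cite[Section~4.2]{SW}. Put $\Lambda_1=\alpha^{\otimes m}$. Let $\Lambda_0$ be the distribution of the following vector $v\in\mathbb N^m$: choose a uniformly random set $S\subseteq\{1,\dots,m\}$ of odd size, put $v_j=0$ for $j\in S$, and draw the other coordinates independently from $\beta$. Then
\begin{equation}\label{eq:support}
\bigwedge_{j=1}^m\I[v_j>0]=b\qquad\text{on the support of }\Lambda_b,\quad b=0,1.
\end{equation}

\begin{lem}\label{lem:mp}
Every polynomial of degree less than $m$ has the same expectation under $\Lambda_0$ and $\Lambda_1$.
\end{lem}

\begin{proof}
A monomial of degree less than $m$ involves at most $m-1$ coordinates. Under $\Lambda_0$ these are independent with distribution $\frac12(\delta_0+\beta)$, and under $\Lambda_1$ they are independent with distribution $\alpha$. The relevant moments agree by Lemma~\ref{lem:or}.
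\end{proof}

\subsection{Input transformation}

The next lemma encodes a placement of balls in bins as a Boolean string. It combines an encoding idea of Sherstov~\cite{Sasym} with the symmetrization of Ambainis~\cite{Amb}, as in~\cite[Section~3.3]{SW}.

\begin{lem}\label{lem:balls}
Let $M,\ell,\theta$ be positive integers with $M<2^\ell$. In time $2^{O(\ell)}$ one can construct a map $h\colon\zo^{6\ell}\to\{0,1,\dots,M\}$ with the following property. For $x=(x^1,\dots,x^\theta)\in(\zo^{6\ell})^\theta$, define the load vector $v(x)\in\mathbb N^M$ by $v(x)_b=|\{r:h(x^r)=b\}|$ for $b=1,\dots,M$. Then $x\mapsto v(x)$ maps onto
\[
V=\{v\in\mathbb N^M:|v|\leq\theta\},
\]
and for every polynomial $p$ there is a polynomial $P\colon\mathbb R^M\to\mathbb R$ of degree at most $(\deg p)/\ell$ with
\[
P(v)=\E[\,p(x)\mid v(x)=v\,],\qquad v\in V,
\]
where $x$ is uniformly random.
\end{lem}

\begin{proof}
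Greedily choose $\ell$ vectors in $\mathbb F_2^{6\ell}$, each at Hamming distance more than $\ell$ from the span of the earlier ones. This is possible because at each step at most $2^\ell\sum_{i\leq\ell}\binom{6\ell}i\leq(12e)^\ell<2^{6\ell}$ vectors are excluded. The matrix $A$ with these rows has rank $\ell$, and every nonzero vector in its row space has weight more than $\ell$. Hence for $1\leq|S|\leq\ell$, the character $\chi_S$ is nonconstant on $\ker A$ and averages to zero on each coset of $\ker A$. Let $h$ take the values $1,\dots,M$ on $M$ distinct cosets and the value $0$ on the remaining ones. Then $h$ is onto, and so is $x\mapsto v(x)$.

By linearity, we may assume that $p(x)=\prod_r\chi_{S_r}(x^r)$. Given the bins $h(x^1),\dots,h(x^\theta)$, the strings $x^r$ are independent and each is uniform on a union of cosets. So the conditional expectation of $p$ vanishes unless every nonempty $S_r$ has more than $\ell$ elements. In that case it depends on the bins of only $u\leq(\deg p)/\ell$ balls.

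Now condition on $v(x)=v$, and put $v_0=\theta-|v|$. All placements of the balls with these loads are equally likely. The probability that $u$ given balls land in prescribed bins, with bin $b$ prescribed $u_b$ times, is therefore $\prod_{b=0}^M(v_b)_{u_b}/(\theta)_u$. This is a polynomial in $v$ of degree at most $u$.
\end{proof}

\section{The threshold degree of $\AC$}\label{sec:deg}

This section contains the heart of the proof. We establish the inequality announced in the introduction, use it to prove an amplification theorem, and then iterate that theorem.

\subsection{Polynomials under product distributions}

\begin{lem}\label{lem:nik}
Let $\lambda_1,\dots,\lambda_M$ be distributions on $\{1,\dots,R\}$ that satisfy~\eqref{eq:lower}, and put $\Pi=\lambda_1\otimes\cdots\otimes\lambda_M$. Let $0\leq d<R$ be an integer. Then every polynomial $P$ of degree at most $d$ obeys
\[
\max_{[0,R]^M}|P|\leq\bigl(64(M+1)R^2\bigr)^d\,\E_\Pi|P|.
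\]
\end{lem}

\begin{proof}
Let $\phi_{i,0}=1,\phi_{i,1},\dots,\phi_{i,d}$ be orthonormal polynomials for $\lambda_i$, with $\deg\phi_{i,j}=j$. They exist because $\lambda_i$ has $R>d$ points in its support. Let $j\geq1$. Since $\lambda_i(t)\phi_{i,j}(t)^2\leq1$, we have $|\phi_{i,j}(t)|\leq2^{(j+3)/2}\leq4^j$ for $t=1,\dots,j+1$. Lagrange interpolation at these points gives
\[
|\phi_{i,j}|\leq(j+1)4^jR^j\leq(8R)^j\qquad\text{on }[0,R].
\]
The products $\phi_a(v)=\prod_i\phi_{i,a_i}(v_i)$ with $|a|\leq d$ form an orthonormal basis, with respect to $\Pi$, of the polynomials of degree at most $d$. There are at most $(M+1)^d$ of them, and each is bounded in absolute value by $(8R)^d$ on $[0,R]^M$. So for $u\in[0,R]^M$,
\[
|P(u)|=\Bigl|\sum_{|a|\leq d}\phi_a(u)\E_\Pi[\phi_aP]\Bigr|\leq(M+1)^d(8R)^{2d}\,\E_\Pi|P|.\qedhere
\]
\end{proof}

\subsection{Hardness amplification}

The following theorem serves both of our main results. Part~(i) is for threshold degree and part~(ii) is for sign-rank.

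\begin{thm}\label{thm:amp}
Let $n\geq32$ and $1\leq D\leq n/\log n$ be integers. There is an explicit map $H\colon\zo^N\to\zo^n$ with $N=\Theta(n^2/D)$, each output of which is an AND of ORs of polynomially many predicates on $O(\log n)$ bits each, such that for every $f\colon\zo^n\to\zo$ with a $D$-witness $\mu$:
\begin{enumerate}
\item $\degthr(f\circ H)>n/5$;
\item if $\mu(1^n)\geq2^{-n}$, then $f\circ H$ is $(n/5,\,4^{n+1})$-stable.
\end{enumerate}
\end{thm}

\noindent Writing each predicate as a DNF formula shows that $H$ is an AND-OR-AND circuit of size $n^{O(1)}$ and bottom fan-in $O(\log n)$.

\begin{proof}
\textsc{Step 1: The construction.} Put
\[
\ell=\lceil\log(n^2+1)\rceil,\quad m=\Bigl\lceil\frac n{D\ell}\Bigr\rceil,\quad M=nm,\quad\theta=80M,\quad N=6\ell\theta.
\]
Then $m\leq n$, so that $M<2^\ell$ and $\theta\geq32m^2$. Moreover, $n/D\leq\ell m\leq n/D+\ell=O(n/D)$, which gives $N=\Theta(n^2/D)$. Take $h$, $v(x)$, and $V$ from Lemma~\ref{lem:balls}, and label the bins $1,\dots,M$ by the pairs $(i,j)$ with $1\leq i\leq n$ and $1\leq j\leq m$. Define
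\[
H_i(x)=\bigwedge_{j=1}^m\;\bigvee_{r=1}^\theta\I[h(x^r)=(i,j)].
\]
Thus $f(H(x))=F(v(x))$, where $F\colon\mathbb N^M\to\zo$ is $f$ applied to the $n$ bits $\bigwedge_j\I[v_{i,j}>0]$.

Let $p$ be a polynomial of degree at most $n/5$, and suppose that
\begin{equation}\label{eq:hyp}
(-1)^{f\circ H}p\geq-\eta\qquad\text{on }\zo^N
\end{equation}
for some $\eta\geq0$. Lemma~\ref{lem:balls} averages $p$ to a polynomial $P$ of degree at most $d=\lfloor n/(5\ell)\rfloor$ with $(-1)^FP\geq-\eta$ on $V$.

\medskip
\textsc{Step 2: Averaging over loads.} Take $\alpha,\beta,\Lambda_0,\Lambda_1$ from Section~\ref{sec:aux} with $R=\theta$. For $z\in\zo^n$, put
\[
\Lambda_z=\Lambda_{z_1}\otimes\cdots\otimes\Lambda_{z_n},\qquad q(z)=\E_{\Lambda_z}P.
\]
By~\eqref{eq:support}, $F=f(z)$ on the support of $\Lambda_z$. The expectation of a monomial under $\Lambda_z$ is a product of $n$ factors, the $i$th of which depends only on $z_i$. By Lemma~\ref{lem:mp}, that factor is constant unless the monomial has degree at least $m$ in the $i$th group of variables. Hence $\deg q\leq d/m<D$, and so
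\begin{equation}\label{eq:orth}
\sum_z\mu(z)(-1)^{f(z)}q(z)=0.
\end{equation}

\textsc{Step 3: Heavy vectors.} Each $\Lambda_z$ is a mixture of product distributions $\Pi$ whose $M$ factors belong to $\{\delta_0,\alpha,\beta\}$. Fix such a $\Pi$. All three factors satisfy~\eqref{eq:mgf}, so Markov's inequality gives
\begin{equation}\label{eq:tail}
\Prob_{v\sim\Pi}[v\notin V]\leq\exp\Bigl(\frac M{4m}-\frac\theta{64m}\Bigr)=e^{-n}.
\end{equation}
Since $M+1\leq2^\ell$, $\theta\leq2^{\ell+7}$, and $\ell\geq10$, the constant in Lemma~\ref{lem:nik} satisfies
\begin{equation}\label{eq:const}
\bigl(64(M+1)\theta^2\bigr)^d\leq2^{(3\ell+20)d}\leq2^{5\ell d}\leq2^n.
\end{equation}
Substitute $0$ for the variables whose factor is $\delta_0$, and apply Lemma~\ref{lem:nik} to the others. We find that $|P|\leq2^n\E_\Pi|P|$ on the support of $\Pi$. By~\eqref{eq:tail}, heavy vectors contribute at most a fraction $(2/e)^n\leq1/4$ of $\E_\Pi|P|$. Averaging over $\Pi$,
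\begin{equation}\label{eq:heavy}
\E_{v\sim\Lambda_z}\bigl[\,|P(v)|\,\I[v\notin V]\,\bigr]\leq\tfrac14\E_{\Lambda_z}|P|.
\end{equation}

\textsc{Step 4: The main inequality.} On $V$, the bound $(-1)^FP\geq-\eta$ implies $(-1)^FP\geq|P|-2\eta$. Outside $V$, we use $(-1)^FP\geq-|P|$. Thus for all $v\in\mathbb N^M$,
\[
(-1)^{F(v)}P(v)\geq|P(v)|-2\eta-2|P(v)|\,\I[v\notin V].
\]
Taking expectations under $\Lambda_z$ and using~\eqref{eq:heavy}, we obtain
\[
(-1)^{f(z)}q(z)\geq\tfrac12\E_{\Lambda_z}|P|-2\eta.
\]
In view of~\eqref{eq:orth},
\begin{equation}\label{eq:main}
\sum_z\mu(z)\E_{\Lambda_z}|P|\leq4\eta.
\end{equation}

\textsc{Step 5: Conclusion.} For~(i), suppose that $(-1)^{f\circ H}p>0$ everywhere. Then~\eqref{eq:hyp} holds with $\eta=0$, and $P$ has no zeros in $V$. By~\eqref{eq:tail}, every $\Lambda_z$ gives $V$ positive probability. So the left side of~\eqref{eq:main} is positive, a contradiction.

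For~(ii), suppose that~\eqref{eq:hyp} holds with $\eta=1$. The term $z=1^n$ in~\eqref{eq:main} gives $\E|P|\leq4\cdot2^n$ under $\Lambda_{1^n}=\alpha^{\otimes M}$. By Lemma~\ref{lem:nik} and~\eqref{eq:const}, we have $|P|\leq4^{n+1}$ on $[0,\theta]^M$, which contains $V$. Therefore
\[
\E_x\bigl[(-1)^{f(H(x))}p(x)\bigr]=\E_x\bigl[(-1)^{F(v(x))}P(v(x))\bigr]\leq4^{n+1}.\qedhere
\]
\end{proof}

\subsection{Threshold degree of $\AC$}

Up to constant factors, amplification turns $n$ variables and degree $D$ into $n^2/D$ variables and degree $n$. Iterating it produces a geometric progression.

\begin{thm}\label{thm:family}
Fix $k\geq1$. For every large enough odd integer $s$, there is an explicit normal circuit $f_{k,s}$ of depth $k$ and size $s^{O(1)}$, on $n_k=\Theta(s^{k+1})$ variables, that has a $D_k$-witness for an explicit integer $D_k=\Theta(s^{k-1})$. Its bottom fan-in is $O(\log s)$ unless $k=2$. For $k=1,2$, the witness can be chosen with mass at least $2^{-n_k}$ at the all-ones input.
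\end{thm}

\begin{proof}
For $k=1$, take the function $x\mapsto x_1$ on $n_1=s^2$ variables, computed by an AND gate of fan-in $1$. The uniform distribution is a $1$-witness.

For $k=2$, put $R=32s^2$ and take
\[
f_{2,s}(x)=\bigvee_{j=1}^s\bigwedge_{r=1}^Rx_{j,r}.
\]
Let $\Lambda_0,\Lambda_1$ be as in Section~\ref{sec:aux} with $m=s$. Choose $b\in\zo$ uniformly, draw $v\sim\Lambda_b$, and choose $x$ uniformly among the inputs with exactly $v_j$ zeros in the $j$th AND gate for all $j$. Then $f_{2,s}(x)=1-b$ by~\eqref{eq:support}. Given $v$, a product of distinct terms $1-x_{j,r}$, with $u_j$ of them from the $j$th gate, has expectation $\prod_j(v_j)_{u_j}/(R)_{u_j}$. This is a polynomial in $v$ of degree $\sum u_j$. By Lemma~\ref{lem:mp}, the distribution of $x$ is therefore an $s$-witness. Since $s$ is odd, $\Lambda_0(0^s)=2^{1-s}$, and the all-ones input has mass $2^{-s}\geq2^{-n_2}$.

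To pass from $k$ to $k+2$, apply Theorem~\ref{thm:amp} with $n=n_k$ and $D=D_k$. Its hypotheses hold for large $s$ because $n_k/D_k=\Theta(s^2)$. The function $f_{k,s}\circ H$ has $N=\Theta(s^{k+3})$ variables and threshold degree at least $D_{k+2}=\lceil n_k/5\rceil=\Theta(s^{k+1})$. The top AND gates of $H$ merge into the gates of $f_{k,s}$ that read them, which leaves depth $k+2$. Finally, replace each negated input by a new variable. This doubles the number of variables, makes the circuit normal, and cannot decrease the threshold degree. Fact~\ref{fact:dual} supplies the witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-deg}]
Given a large $n$, choose an odd $s=\Theta(n^{1/(k+1)})$ with $n_k\leq n$, and pad $f_{k,s}$ with unused variables.
\end{proof}

\section{The sign-rank of $\AC$}\label{sec:rank}

No further induction is needed. We amplify once more and use part~(ii) of Theorem~\ref{thm:amp}.

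\subsection{From threshold degree to sign-rank}

\begin{thm}\label{thm:transfer}
Let $n\geq32$ and $1\leq D\leq n/\log n$ be integers. Let $f\colon\zo^n\to\zo$ be a normal circuit of size $n^{O(1)}$ and depth $k$ that has a $D$-witness $\mu$. From $f$ and $D$, one can construct in polynomial time a two-party circuit $F$ on $O(n^2/D)$ variables, of polynomial size, depth $k+3$, and bottom fan-in $O(\log n)$, such that
\[
\srank(F)\geq2^{n-3}.
\]
If it is known that $\mu(1^n)\geq2^{-n}$, then depth $k+2$ suffices.
\end{thm}

\begin{proof}
Take $H$ from Theorem~\ref{thm:amp}, and let $G(a,b)=H(g(a^1,b^1),\dots,g(a^N,b^N))$. Since $g$ has constant size, each output $G_i$ is again an AND of ORs of predicates on $O(\log n)$ bits. So $G_i$ is an AND-OR-AND circuit of polynomial size and bottom fan-in $O(\log n)$.

Suppose first that $\mu(1^n)\geq2^{-n}$. The circuit $F=f\circ G$ has depth $k+2$ after merging AND gates. By Theorems~\ref{thm:amp}(ii) and~\ref{thm:lift},
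\begin{equation}\label{eq:rank}
\srank(f\circ G)\geq\frac{2^{3n}}{4^{n+1}+1}\geq2^{n-3}.
\end{equation}

In general, give the first party $n$ more bits $w$, and define
\[
F((a,w),b)=f(G(a,b)\oplus w).
\]
Some $z^*\in\zo^n$ has $\mu(z^*)\geq2^{-n}$. Put $w^*=z^*\oplus1^n$. The function $z\mapsto f(z\oplus w^*)$ has the $D$-witness $z\mapsto\mu(z\oplus w^*)$, whose mass at $1^n$ is at least $2^{-n}$. Since $G$ does not depend on $f$, the bound~\eqref{eq:rank} applies to the submatrix of $F$ given by $w=w^*$, and hence to $F$. Note that the construction of $F$ does not require knowing $z^*$.

To bound the depth, write
\[
G_i\oplus w_i=(G_i\vee w_i)\wedge(\neg G_i\vee\neg w_i).
\]
The first factor has depth $3$: add $w_i$ to each OR gate of $G_i$. So does the second: add $\neg w_i$ to the top gate of the OR-AND-OR circuit for $\neg G_i$. In both cases we route the new literal through a gate of fan-in $1$, which preserves the bottom fan-in. The conjunction of the two factors merges into the gates of $f$ that read it, for a total depth of $k+3$.
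\end{proof}

\subsection{The sign-rank of $\AC$}

\begin{proof}[Proof of Theorem~\ref{thm:main-rank}]
For large odd $s$, Theorem~\ref{thm:transfer} turns the circuit $f_{j,s}$ of Theorem~\ref{thm:family} into a circuit on $O(s^{j+3})$ variables with sign-rank $\exp(\Omega(s^{j+1}))$. Given a large $n$, choose an odd $s=\Theta(n^{1/(j+3)})$ for which each party has at most $n$ variables, and pad with unused ones. The sign-rank is then
\[
\exp\bigl(\Omega\bigl(n^{\frac{j+1}{j+3}}\bigr)\bigr).
\]
For $j=1,2$, the witness has the required mass at the all-ones input, so the depth is $j+2$. This gives the exponents $1/2$ at depth $3$ and $3/5$ at depth $4$. For depth $k\geq5$, take $j=k-3$ to obtain the exponent $1-2/k$.
\end{proof}

\appendix

\section{Sign-rank and stability}\label{app:lift}

Here we prove Theorem~\ref{thm:lift}. The argument is that of~\cite{Spm,Ssym,RS} and~\cite[Appendix~A]{SW}, with a symmetric gadget in place of a pattern matrix. We use the following version of Forster's bound~\cite{For}.

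\begin{thm}[Forster et al.~{\cite[Theorem~3]{FKL}}]\label{thm:forster}
Let $A$ be a real $Q\times Q$ matrix with no zero entries. Every real matrix with the same sign pattern as $A$ has rank at least $Q\min_{x,y}|A_{xy}|/\|A\|$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Put $\sigma=(-1)^F$. Consider maximizing $\E[\sigma p]$ over polynomials $p$ of degree at most $d$, subject to $-\sigma(x)p(x)\leq1$ for all $x$. This linear program is feasible and has value at most $B$. By duality, there is $y\colon\zo^N\to[0,\infty)$ with $\sum y(x)\leq B$ such that $\E[\sigma p]=-\sum y(x)\sigma(x)p(x)$ whenever $\deg p\leq d$. The function $\psi=(2^{-N}+y)\sigma$ then has the sign of $\sigma$, satisfies $|\psi|\geq2^{-N}$, and has a Fourier expansion
\[
\psi=\sum_{|S|>d}\hat\psi(S)\chi_S,\qquad|\hat\psi(S)|\leq(B+1)2^{-N}.
\]

The matrix $W=[(-1)^{g(a,b)}]$ is the tensor product of $\bigl[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\bigr]$ and a symmetric Hadamard matrix of order $2^{30}$. Let $J$ be the all-ones matrix of the same order as $W$. Then $WJ=JW=0$, $\|W\|=2^{16}$, and $\|J\|=2^{31}$. Let $W_S$ be the $N$-fold tensor product with $W$ in the positions of $S$ and $J$ elsewhere. The matrix
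\[
A=\bigl[\psi(g(a^1,b^1),\dots,g(a^N,b^N))\bigr]=\sum_{|S|>d}\hat\psi(S)W_S
\]
has order $2^{31N}$ and the sign pattern of $(-1)^{F\circ g}$. The matrices $W_S$ are symmetric and $W_SW_{S'}=0$ for $S\neq S'$, so they act on mutually orthogonal subspaces. Hence
\[
\|A\|=\max_{|S|>d}|\hat\psi(S)|\,\|W_S\|\leq(B+1)\,2^{-N}\,2^{31N-15d}.
\]
All entries of $A$ have absolute value at least $2^{-N}$, and Theorem~\ref{thm:forster} completes the proof.
\end{proof}

\section{A dual object for OR}\label{app:or}

Here we prove Lemma~\ref{lem:or}. The interpolation nodes are adapted from~\cite{Spalek} and~\cite[Appendix~B]{SW}. We obtain the lower bound~\eqref{eq:lower} by adding the same geometric distribution to both sides of the interpolation formula.

\begin{proof}[Proof of Lemma~\ref{lem:or}]
Let $T=\{1,4\}\cup\{32i^2:1\leq i\leq m\}$. Every univariate polynomial $P$ of degree at most $m$ satisfies
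\begin{equation}\label{eq:lagrange}
P(0)=\sum_{t\in T}c(t)P(t),\qquad\text{where }c(t)=\prod_{u\in T\setminus\{t\}}\frac u{u-t}.
\end{equation}
Put $c=0$ outside $T$. We have $c(1)>0$ and
\[
|c(4)|=\frac13\prod_{i=1}^m\Bigl(1-\frac1{8i^2}\Bigr)^{-1}\leq\frac13\Bigl(1-\frac28\Bigr)^{-1}=\frac49.
\]
For $1\leq i\leq m$,
\[
\prod_{\substack{1\leq j\leq m\\j\neq i}}\frac{j^2}{|j^2-i^2|}=\frac{2\,m!^2}{(m-i)!\,(m+i)!}=2\prod_{j=1}^i\Bigl(1-\frac i{m+j}\Bigr)\leq2e^{-i^2/(2m)}.
\]
Writing $\tau=1/(64m)$, we conclude that for $t=32i^2$,
\begin{equation}\label{eq:decay}
|c(t)|\leq\frac4{(t-1)(t-4)}\cdot2e^{-i^2/(2m)}\leq\frac{e^{-\tau t}}{100\,i^4}.
\end{equation}

Split $c=c^+-c^-$ into its positive and negative parts. The total mass $\nu$ of $c^-$ is at most $\frac49+\frac2{100}<\frac12$. Taking $P=1$ in~\eqref{eq:lagrange} shows that $c^+$ has mass $1+\nu$. Let $\gamma$ be the distribution on $\{1,\dots,R\}$ proportional to $2^{-t}$, so that $2^{-t}\leq\gamma(t)\leq2^{1-t}$. Define
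\[
\alpha=\tfrac12\bigl(c^++(1-\nu)\gamma\bigr),\qquad\beta=c^-+(1-\nu)\gamma.
\]
Both are probability distributions on $\{1,\dots,R\}$. Both are at least $\gamma/4$, which gives~\eqref{eq:lower}. Moreover, $\delta_0+\beta-2\alpha=\delta_0-c$, so the claim about moments is~\eqref{eq:lagrange}.

It remains to check~\eqref{eq:mgf}. Each $\lambda\in\{\alpha,\beta\}$ is at most $|c|+\gamma$. Treating $t\in\{1,4\}$ separately and using~\eqref{eq:decay} along with $e^\tau/2<0.6$,
\[
\E_{t\sim\lambda}[te^{\tau t}]\leq4e^{4\tau}+\sum_{i\geq1}\frac{32}{100\,i^2}+2\sum_{t\geq1}t\,(0.6)^t\leq5+1+7.5<16.
\]
Since $e^x\leq1+xe^x$, it follows that $\E_\lambda e^{\tau t}\leq1+16\tau\leq e^{1/(4m)}$.
\end{proof}

\end{document}
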